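# Optimal Knightian Auctions by Proportional Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa, Micali and Zhu determined how much social welfare a single-good auction can guarantee in undominated strategies when the players know their own valuations only up to a relative error $\delta$. The hard part of their work is the construction and analysis of an optimal probabilistic mechanism.

We show that the same guarantee is obtained by selecting the winner with probability proportional to a fixed power of his bid. The welfare analysis is one application of the AM–GM inequality.

We also shorten the matching impossibility proof, replacing a limiting argument with a finite maximization. For completeness, we reprove all five theorems of their paper.

## 1 Introduction

This paper gives a short, self-contained derivation of the optimal welfare guarantee for auctions with Knightian players, first obtained in [CMZ11].

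### 1.1 Knightian Players

One good is offered to $n$ players, whose valuations are integers between $0$ and $B$. A Knightian player cannot name his valuation. He can only name a set that contains it, and this set lies in an interval of the form $[(1-\delta)x,(1+\delta)x]$. The designer is told $n$, $B$ and $\delta\in(0,1)$.

Two constants will be used throughout:
$$
r=\frac{1-\delta}{1+\delta},
\qquad
\alpha=r^2+\frac{1-r^2}{n}=\frac{(1-\delta)^2+\frac{4\delta}{n}}{(1+\delta)^2}.
$$

### 1.2 Informal Discussion of the Results

All five theorems below are due to [CMZ11], and we keep their numbering. Our contribution is the proofs and the mechanism for Theorem 4. The error terms in Theorems 1, 3 and 5 also come out slightly smaller. Guarantees are expressed as fractions of the maximum social welfare.

**Dominant strategies.**

**Theorem 1 (informal).** *No dominant-strategy mechanism guarantees more than $\frac1n+\frac1{\delta B}$.*

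**Undominated strategies, deterministic mechanisms.**

**Theorem 2 (informal).** *The second-price mechanism guarantees $r^2$, up to a rounding loss.*

**Theorem 3 (informal).** *With two or more players, no deterministic mechanism guarantees more than $r^2+\frac3B$.*

**Undominated strategies, probabilistic mechanisms.** The main result is the following pair of bounds.

**Theorem 4 (informal).** *Some probabilistic mechanism guarantees $\alpha$.*

**Theorem 5 (informal).** *No mechanism guarantees more than $\alpha+\frac3B$.*

### 1.3 Two Techniques

**Proportional allocation.** Chiesa, Micali and Zhu single out Theorem 4 as their hardest result. Their mechanism sorts the bids, finds an implicitly defined cutoff, and shares the winning probability among the bids above it. They must then prove that the cutoff exists and is unique, that the probabilities are feasible, and that they remain monotone and integrable as the set of bids above the cutoff changes. Finally, they derive the welfare bound through an auxiliary condition called $\delta$-goodness.

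We use no cutoff. On bids $v_1,\dots,v_n$, player $i$ wins with probability
$$
\frac{v_i^k}{v_1^k+\dots+v_n^k},
\qquad\text{where}\qquad k=\frac{n(1-\delta)^2}{4\delta}.
$$
Feasibility and monotonicity are evident. For this exponent, the welfare bound is a sum of $n$ one-variable inequalities. The proof, in Section 9, does not depend on Sections 5–8.

**The Common Strategy Lemma.** The proofs of Theorems 3 and 5 in [CMZ11] compare two candidate sets that share two valuations. They build an infinite chain of mixed strategies, each dominating the previous one, and extract from it two strategies with nearly equal winning probabilities. We show that a single *pure* strategy is undominated for both sets. Both theorems then follow from one example.

## 2 Prior Work

The model and the theorems come from [CMZ11]. Its authors also devoted a technical report [CMZ12] to an optimal probabilistic mechanism. In [CMZ14] they showed that, in single-parameter domains, weakly dominant-strategy truthful mechanisms confine undominated bids to the range of the candidate set. In [CMZ15] they treated multi-unit auctions with additive inaccuracy. Our comparisons of proofs refer to [CMZ11]; we have not examined the body of [CMZ12] or the appendix proofs of the theorems of [CMZ15].

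Winning probabilities proportional to a power of the bid are familiar from Tullock's contests [Tul80]. Proportional and power rules have since been used for fair advertising auctions [CIJ20, CJ22], online allocation [GPT21], and soft-max functions [EMMZ20]. We know of no earlier observation that such a rule is optimal for Knightian auctions.

Several other ingredients are borrowed.

- Our payments are a discrete form of Myerson's [Mye81].
- Lemma 9.2 is an elementary counterpart of the Distinguishable Monotonicity Lemma of [CMZ11] and of the theorem of [CMZ14].
- Lemma 6.1 adapts the classical fact that a best response to a full-support belief is undominated (see, e.g., [Pea84]).
- The hard instances and the arguments for Theorems 1 and 2 are streamlined from [CMZ11]. The chain of overlapping sets used for Theorem 1 also appears in [CMZ15].

No result of these papers is assumed below.

## 3 Single-Good Knightian Auctions

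**Contexts.** Fix positive integers $n,B$ and a real $\delta\in(0,1)$, and let $V=\{0,1,\dots,B\}$. A nonempty set $X\subseteq V$ is *$\delta$-approximate* if $X\subseteq[(1-\delta)x,(1+\delta)x]$ for some real $x$. This is equivalent to
$$
\min X\ \ge\ r\max X. \tag{3.1}
$$
(Given (3.1), take $x=\max X/(1+\delta)$.)

A *context* $(K,\theta)$ gives each player $i$ a $\delta$-approximate *candidate set* $K_i$ and a *true valuation* $\theta_i\in K_i$. The player sees only $K_i$. We write $\mathrm{MSW}(\theta)=\max_i\theta_i$.

**Mechanisms.** A mechanism gives each player $i$ a finite nonempty set $S_i$ of pure strategies. It maps each profile $s$, possibly at random, to at most one winner and a payment for every player.

Let $A_i(s)$ be the probability that $i$ wins and $P_i(s)$ his expected payment. Thus $\sum_iA_i(s)\le1$, and each $A_i(s)$ is $0$ or $1$ if the mechanism is deterministic. Expected utility at valuation $z$ and expected social welfare are
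$$
u_i(z;s)=zA_i(s)-P_i(s),
\qquad
\mathrm{SW}(\theta,s)=\sum_j\theta_jA_j(s).
$$
Utilities extend to mixed strategies by linearity.

## 4 Knightian Dominance

**Definition 4.1.** Let $\sigma_i$ be a possibly mixed strategy of player $i$, and $s_i$ a pure one. Relative to $K_i$:

- $\sigma_i$ *very-weakly dominates* $s_i$ if $u_i(z;\sigma_i,s_{-i})\ge u_i(z;s_i,s_{-i})$ for all $z\in K_i$ and all $s_{-i}\in S_{-i}$.
- $\sigma_i$ *weakly dominates* $s_i$ if, moreover, at least one of these inequalities is strict.

A pure strategy is *dominant* if it very-weakly dominates every pure strategy. It is *undominated* if no pure or mixed strategy weakly dominates it. We denote the set of undominated strategies by $\mathsf{UDed}_i(K_i)$, and put $\mathsf{UDed}(K)=\prod_i\mathsf{UDed}_i(K_i)$.

These sets are nonempty: a pure strategy that maximizes the sum of $u_i(z;\cdot\,,s_{-i})$ over all $z\in K_i$ and all $s_{-i}$ is undominated.

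## 5 Formal Statement and Proof of Theorem 1

**Theorem 1.** *Let $B\ge1/\delta$. Suppose that in some mechanism each player $i$ has a dominant strategy $s_i(X)$ for each $\delta$-approximate set $X$. Then there is a context $(K,\theta)$ in which the profile $s=(s_i(K_i))_i$ satisfies*
$$
\mathrm{SW}(\theta,s)\le\Big(\frac1n+\frac1{\delta B}\Big)\mathrm{MSW}(\theta).
$$

Truthful mechanisms are the case $s_i(X)=X$. The version in [CMZ11] assumes $B>\frac{3-\delta}{2\delta}$ and has error term $\big(\lfloor\frac{3-\delta}{2\delta}\rfloor+1\big)/B$. It follows from ours because $\frac1\delta<\frac{3-\delta}{2\delta}$.

*Proof.* Put $c=\lceil1/\delta\rceil\le B$. For integers $x$ with $c\le x\le B$, let $T_x=\{x-1,x,x+1\}\cap V$. This set is $\delta$-approximate because $\delta x\ge1$.

If $x<B$, then $T_x$ and $T_{x+1}$ both contain $x$ and $x+1$. Against any $s_{-i}$, the dominant strategies $s_i(T_x)$ and $s_i(T_{x+1})$ therefore give equal utility at valuation $x$, and also at valuation $x+1$. Subtracting the two equalities shows that they give player $i$ the same winning probability. By induction, so do $s_i(T_c)$ and $s_i(T_B)$.

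When every player $i$ uses $s_i(T_c)$, some player $j$ wins with probability at most $1/n$. This stays true when $j$ switches to $s_j(T_B)$. Give $j$ the set $T_B$ and valuation $B$, and give everyone else $T_c$ and valuation $c-1$. Then $\mathrm{MSW}(\theta)=B$, while the welfare is at most $B/n+c-1<B/n+1/\delta$. ∎

## 6 The Common Strategy Lemma

**Lemma 6.1 (Common Strategy Lemma).** *Let $a\ne b$ be valuations. In every mechanism, each player $i$ has a pure strategy that is undominated for every candidate set containing both $a$ and $b$.*

*Proof.* Let $s_i^*$ be a pure strategy maximizing
$$
\Phi(\sigma_i)=\sum_{s_{-i}\in S_{-i}}\big[u_i(a;\sigma_i,s_{-i})+u_i(b;\sigma_i,s_{-i})\big].
$$
By linearity, it also maximizes $\Phi$ among mixed strategies.

Suppose that $\sigma_i$ very-weakly dominates $s_i^*$ relative to a set containing $a$ and $b$. Every utility appearing in $\Phi$ is at least as large for $\sigma_i$ as for $s_i^*$, and their sum is no larger. Hence corresponding utilities are equal. For each $s_{-i}$, the affine function
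$$
z\mapsto u_i(z;\sigma_i,s_{-i})-u_i(z;s_i^*,s_{-i})
$$
thus vanishes at $a$ and at $b$, and so vanishes identically. Therefore $\sigma_i$ does not weakly dominate $s_i^*$. ∎

**Remark 6.2.** The introduction of [CMZ11] raises the question whether one shared valuation already forces a shared undominated strategy. It does not. Offer the good to a player at an integer price $p$, with $1/\delta\le p<B$. For $\{p-1,p\}$ only refusing is undominated, and for $\{p,p+1\}$ only accepting is.

## 7 Formal Statement and Proof of Theorems 3 and 5

**Theorem 3.** *Let $n\ge2$ and $B\ge1/\delta$. For every deterministic mechanism there are a context $(K,\theta)$ and a profile $s\in\mathsf{UDed}(K)$ with*
$$
\mathrm{SW}(\theta,s)\le\Big(r^2+\frac3B\Big)\mathrm{MSW}(\theta).
$$

**Theorem 5.** *Let $n\ge1$ and $B\ge1/\delta$. For every mechanism there are a context $(K,\theta)$ and a profile $s\in\mathsf{UDed}(K)$ with*
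$$
\mathrm{SW}(\theta,s)\le\Big(\alpha+\frac3B\Big)\mathrm{MSW}(\theta).
$$

The versions in [CMZ11] assume $B\ge5/\delta$ and have $4/B$ in place of $3/B$. The condition $n\ge2$ in Theorem 3 appears in their informal statement but not in their formal one. It is necessary, since a lone player can simply be handed the good.

*Proof of both theorems.* Define
$$
a=\lceil rB\rceil,\qquad c=\lceil r(a+1)\rceil,\qquad H=\{a,\dots,B\},\qquad L=\{c,\dots,a+1\}.
$$
Since $1-r>\delta$, we have $(1-r)B\ge1$. This gives $rB\le B-1$, so $a+1\le B$. It also gives $(1-r)a\ge(1-r)rB\ge r$, that is, $r(a+1)\le a$, so $c\le a$.

Thus $H$ and $L$ are subsets of $V$, and both contain $a$ and $a+1$. Both are $\delta$-approximate by (3.1). Moreover,
$$
c<r(rB+2)+1<r^2B+3.
$$

By Lemma 6.1, each player $i$ has a strategy $s_i$ that is undominated for both $H$ and $L$. Let $j$ be a player least likely to win under $s=(s_1,\dots,s_n)$, and put $p=A_j(s)$. Give $j$ the set $H$ and valuation $B$, and give everyone else $L$ and valuation $c$. Then $s\in\mathsf{UDed}(K)$, $\mathrm{MSW}(\theta)=B$, and
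$$
\frac{\mathrm{SW}(\theta,s)}{B}\le p+(1-p)\frac cB\le r^2+(1-r^2)p+\frac3B .
$$
Always $p\le1/n$, which proves Theorem 5. If the mechanism is deterministic and $n\ge2$, then $p=0$, which proves Theorem 3. ∎

## 8 Formal Statement and Proof of Theorem 2

**Theorem 2.** *In the second-price mechanism with bids in $V$ and any deterministic tie-breaking rule, every context $(K,\theta)$ and every $v\in\mathsf{UDed}(K)$ satisfy*
$$
\mathrm{SW}(\theta,v)\ge r^2\,\mathrm{MSW}(\theta)-2r .
$$

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Compare two bids $b$ and $b+2$ of player $i$, and let $h$ be the highest opposing bid. His outcome differs between them only if $b$ loses and $b+2$ wins at price $h$. This requires $b\le h\le b+2$, and it does happen when $h=b+1$.

Hence $b+2$ weakly dominates $b$ if $b+2\le\min K_i$, and $b$ weakly dominates $b+2$ if $b\ge\max K_i$. Every undominated bid therefore satisfies $\min K_i-1\le v_i\le\max K_i+1$.

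Let $w$ be the winner and $i$ a player of highest valuation. Using (3.1) at the first and last steps,
$$
\theta_w\ge r\max K_w\ge r(v_w-1)\ge r(v_i-1)\ge r(\min K_i-2)\ge r^2\theta_i-2r. \qquad∎
$$

## 9 Formal Statement and Proof of Theorem 4

**Theorem 4.** *For all $n$, $B$ and $\delta\in(0,1)$, there is a mechanism in which every context $(K,\theta)$ and every $v\in\mathsf{UDed}(K)$ satisfy*
$$
\mathrm{SW}(\theta,v)\ \ge\ \frac{(1-\delta)^2+\frac{4\delta}{n}}{(1+\delta)^2}\,\mathrm{MSW}(\theta).
$$

If $n=1$, give the good away. From now on let $n\ge2$, and put
$$
\beta=\frac{1-r^2}{n},
\qquad
k=\frac{r^2}{\beta}=\frac{n(1-\delta)^2}{4\delta}>0 .
$$
Then $\alpha=r^2+\beta$ and $1-\alpha=(n-1)\beta$.

### 9.1 The Mechanism

**Definition 9.1.** Each player submits a bid $v_i\in V$. If all bids are zero, nobody wins. Otherwise player $i$ wins with probability
$$
A_i(v)=\frac{v_i^k}{\sum_jv_j^k}.
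$$
Losers pay nothing. If $i$ wins, he pays $P_i(v)/A_i(v)$, where
$$
P_i(v)=\sum_{t=1}^{v_i}\Big(t-\frac12\Big)\big[A_i(t,v_{-i})-A_i(t-1,v_{-i})\big].
$$

His expected payment is thus $P_i(v)$. This includes the case $A_i(v)=0$, in which $v_i=0$ and the sum is empty.

### 9.2 Undominated Bids Stay Within Range

**Lemma 9.2.** *If $v_i\in\mathsf{UDed}_i(K_i)$, then $\min K_i\le v_i\le\max K_i$.*

*Proof.* For $1\le t\le B$, the payment formula gives
$$
u_i(z;t,v_{-i})-u_i(z;t-1,v_{-i})
=\Big(z-t+\frac12\Big)\big[A_i(t,v_{-i})-A_i(t-1,v_{-i})\big].
$$
The bracket is always nonnegative, and it is positive whenever some opponent's bid is nonzero.

If $t\le\min K_i$, the first factor is positive for all $z\in K_i$, so $t$ weakly dominates $t-1$. If $t-1\ge\max K_i$, it is negative for all $z\in K_i$, so $t-1$ weakly dominates $t$. Every bid outside the stated range is therefore weakly dominated by a neighboring bid. ∎

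### 9.3 Proof of Theorem 4

Apply the weighted AM–GM inequality to $x^{k+1}$ and $1$, with weights $\frac{k}{k+1}=\frac{r^2}{\alpha}$ and $\frac1{k+1}=\frac\beta\alpha$. It gives
$$
r^2x^{k+1}+\beta\ \ge\ \alpha x^k\qquad\text{for all }x\ge0. \tag{9.1}
$$

Fix a context and a profile $v\in\mathsf{UDed}(K)$. Let $i$ be a player of highest valuation. We may assume $\theta_i>0$, since otherwise there is nothing to prove. Rescale the bids by setting
$$
x_j=\frac{v_j}{r\theta_i}.
$$
By Lemma 9.2, both $v_j$ and $\theta_j$ lie between $\min K_j$ and $\max K_j$. So (3.1) yields $v_i\ge r\theta_i$, and $\theta_j\ge rv_j$ for every $j$. In the new scale, these say
$$
x_i\ge1
\qquad\text{and}\qquad
\frac{\theta_j}{\theta_i}\ge r^2x_j .
$$

For each of the $n-1$ players $j\ne i$, inequality (9.1) gives
$$
x_j^k\Big(\frac{\theta_j}{\theta_i}-\alpha\Big)\ \ge\ r^2x_j^{k+1}-\alpha x_j^k\ \ge\ -\beta .
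$$
For player $i$, the corresponding term is
$$
x_i^k(1-\alpha)\ \ge\ 1-\alpha\ =\ (n-1)\beta .
$$
Adding these $n$ inequalities, we get $\sum_jx_j^k(\theta_j/\theta_i-\alpha)\ge0$. Since $v_i>0$, we have $A_j(v)=x_j^k/\sum_\ell x_\ell^k$, and hence
$$
\mathrm{SW}(\theta,v)=\frac{\sum_jx_j^k\,\theta_j}{\sum_jx_j^k}\ \ge\ \alpha\,\theta_i=\alpha\,\mathrm{MSW}(\theta). \qquad∎
$$

### 9.4 The Computational Efficiency of the Mechanism

The winner's price is a weighted average of $\frac12,\frac32,\dots,v_i-\frac12$, so it is positive and below his bid. As written, it is a sum of up to $B$ terms, whereas the price in [CMZ11] is an integral with at most $n$ elementary pieces. Our mechanism can, however, be run without evaluating the sum.

After selecting the winner $i$, draw $U$ uniformly from $(0,1]$. Let $T$ be the least $t\in V$ with $A_i(t,v_{-i})\ge U\,A_i(v)$, and charge $T-\frac12$. Since $A_i(0,v_{-i})=0$, for $1\le t\le v_i$ we have
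$$
\Pr[T=t]=\frac{A_i(t,v_{-i})-A_i(t-1,v_{-i})}{A_i(v)} .
$$
Expected payments, and hence undominated strategies, are unchanged. Binary search finds $T$, so the whole auction takes $O(n+\log B)$ arithmetic operations, comparisons and exponentiations on real numbers.

## 10 Conclusions

The two sides of the optimal guarantee describe the same situation. Lemma 6.1 shows that, in any mechanism, a player with a high valuation may be indistinguishable from rivals whose valuations are about $r^2$ times his own. For some choice of this player, his chance of winning is then at most $1/n$.

In the proportional mechanism, this is the profile $x_1=\dots=x_n=1$, at which every step of Section 9.3 can be an equality. The exponent $k$ is the one that makes (9.1) tangent there, and AM–GM shows that no other profile is worse.
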